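# Krieger's theorem and amenability in the almost continuous category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose two countable groups act ergodically and freely on Polish spaces by non-singular homeomorphisms. We show that if the orbit relations are amenable, then measurable orbit equivalence implies almost continuous orbit equivalence, apart from a single obstruction in type II$_\infty$. This includes type III$_0$, and the cocycles can be taken continuous. In contrast, every non-amenable group has uncountably many measurably conjugate actions no two of which are almost continuously orbit equivalent. We also treat orbit equivalences with continuous Radon–Nikodym derivative.

## Section 1. Introduction

By a **system** $(X,\mu,G)$ we mean a Polish space $X$, a non-atomic Borel probability $\mu$, and an ergodic action of a countable group $G$ by non-singular homeomorphisms, such that

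$$\text{for each } g\in G \text{ the set } \{x:gx=x\} \text{ agrees a.e. with an open set.}\tag{$*$}$$

Essentially free actions satisfy $(*)$, and so does a single ergodic homeomorphism. The system is **amenable** if its orbit relation is a.e. an increasing union of finite Borel equivalence relations. This holds whenever $G$ is amenable [CFW]. The system has type II$_1$ or II$_\infty$ if $\mu$ is equivalent to a finite or an infinite $\sigma$-finite invariant measure $m$, and type III otherwise. A type II system is **locally finite** if $0<m(U)<\infty$ for some open set $U$.

An **almost continuous orbit equivalence** from $(X,\mu,G)$ to $(Y,\nu,H)$ is a non-singular homeomorphism $\varphi:X'\to Y'$, between invariant conull $G_\delta$ sets, which maps orbits onto orbits. It has **continuous cocycles** if $\varphi(gx)=c_g(x)\varphi(x)$ with each $c_g:X'\to H$ continuous, and likewise for $\varphi^{-1}$.

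Following Hamachi and Keane [HK], del Junco and Şahin [JS] proved Dye's theorem [D] in this category for single homeomorphisms of type II$_1$ or of locally finite type II$_\infty$. They asked about amenable groups and about continuity of the cocycles. They also asked whether measurable orbit equivalence implies almost continuous orbit equivalence for non-singular homeomorphisms, or for groups of them.

Del Junco, Rudolph and Weiss [JRW] showed that a measurable orbit equivalence can be modified to a homeomorphism between conull sets, which need not be $G_\delta$'s. Danilenko and del Junco [DJ] obtained $G_\delta$ sets, continuous cocycles and a continuous derivative for homeomorphisms with continuous derivatives, in type III$_1$ and, under a further hypothesis, in type III$_\lambda$ with $0<\lambda<1$. Their theorem does not cover type III$_0$.

We answer these questions of [JS] as follows.

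**Theorem 1.** *Two amenable systems are almost continuously orbit equivalent if and only if they are measurably orbit equivalent and, in type II$_\infty$, both or neither is locally finite. The equivalence can then be chosen with continuous cocycles. In type II it can be chosen to transform $m$ in the same way as any given measurable orbit equivalence.*

The exception does occur. On $\{0,1\}^{\mathbb N}$ take the product of counting measure on the finitely supported sequences in the even places and fair coin tossing in the odd places. This measure is invariant and ergodic for the odometer, and it is infinite on every cylinder.

Together with Krieger's theorem [Kr], Theorem 1 classifies amenable systems completely. Condition $(*)$ is necessary for an equivalence with continuous cocycles onto a free action, since then $gx=x$ exactly when $c_g(x)=1$.

Amenability cannot be dropped.

**Theorem 2.** *Every non-amenable countable group has uncountably many free, ergodic, probability-preserving actions by homeomorphisms of a Polish space which are all measurably conjugate, but no two of which are almost continuously orbit equivalent.*

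**Theorem 3.** *Every non-amenable system is measurably conjugate to uncountably many systems no two of which are almost continuously orbit equivalent with continuous cocycles.*

Theorem 4, in Section 5, deals with the finer equivalence of [DJ], in which the derivative must also be continuous. It gives a necessary and sufficient condition in every type, including III$_0$, and answers a question of [DJ] about type III$_\lambda$.

We use the arrays of [JS], the virtually clopen sets of [DJ] and the regularization idea of [JRW]. The proof of Theorem 2 uses [GL], Epstein's co-induction [E], and the rigidity of $SL_2(\mathbb Z)$ acting on the torus, which was brought into orbit equivalence theory in [GP] and [I].

Two questions remain. We do not know whether Theorem 3 holds for every non-amenable system when continuity of the cocycles is not required. Nor do we know whether, for amenable groups, $(*)$ can then be omitted from Theorem 1.

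## Section 2. Proof of Theorem 1

Necessity is clear, because an orbit equivalence carries $m$ to an invariant measure, and these are unique up to scalars.

Here and in Section 5 we assume that the measures have full support, and we work modulo null sets. An **isomorphism** is a measurable bijection which is non-singular in both directions.

**Definition.** A set is **almost open** if it agrees a.e. with an open set, and **regular** if it and its complement are almost open. An isomorphism between regular sets is **regular** if it and its inverse preserve almost open sets.

The regular sets form a $G$-invariant algebra. It contains a countable base, consisting of balls with null boundary. So every measurable set can be approximated by regular sets, and every almost open set is a countable disjoint union of regular sets. If a regular set is partitioned into countably many almost open sets, any union of these is regular.

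If $A$ is regular and $0<r<m(A)<\infty$, then $A$ has a regular subset of $m$-measure $r$. Indeed, choose disjoint regular subsets whose measures lie strictly between one half and the whole of $r$ and of $m(A)-r$ respectively, and continue in what is left.

**Definition.** A **partial transformation** is a measurable bijection $\gamma:A\to B$ of the form $\gamma x=g(x)x$ with $g(x)\in G$. If one exists, $A$ and $B$ are **equivalent**. We call $\gamma$ a **link** if $A$ and $B$ are regular and $g$ can be taken constant on the atoms of a countable regular partition.

Links are regular isomorphisms, and they are closed under composition and inversion. By $(*)$, the set where two links agree is regular. We write $[G]$ for the group of partial transformations $X\to X$.

Recall that two non-null sets are equivalent if and only if the type is III or they have the same $m$-measure (see [HO]). There are thus two cases.

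- In the **locally finite** case, which includes II$_1$, ergodicity shows that $X$ is a countable union of regular sets of finite $m$-measure.
- In the remaining, **purely infinite**, case any two non-null regular sets are equivalent.

**Lemma 1.** *Let $\varphi:X\to Y$ be a regular isomorphism such that all $\varphi g\varphi^{-1}$ and $\varphi^{-1}h\varphi$ are links. Then $\varphi$ agrees a.e. with an almost continuous orbit equivalence with continuous cocycles.*

**Proof:** Applying regularity to countable bases shows that $\varphi$ is a homeomorphism between conull sets. By Lavrentiev's theorem [Ke] it extends to a homeomorphism of conull $G_\delta$ sets $X_0\to Y_0$.

For each $g$ there are disjoint open sets $O_h$, $h\in H$, with conull union, such that $\varphi(gx)=h\varphi(x)$ a.e. on $O_h$. By continuity and full support this holds everywhere on $O_h\cap X_0\cap g^{-1}X_0$. Thus all the $c_g$ are defined and continuous on a conull $G_\delta$ set $X_1$. Similarly we get $Y_1$ for $\varphi^{-1}$.

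Let $X'$ be the set of points at which every finite composition of maps $g$ and $\varphi^{-1}h\varphi$ is defined and has its value in $X_1\cap\varphi^{-1}Y_1$. This is a countable intersection of conull $G_\delta$ sets. Put $Y'=\varphi X'$. ∎

**Lemma 2.** *Let $A,B$ be equivalent regular sets, $\gamma$ a partial transformation from a set $A'\subset A$ into $B$, and $\epsilon>0$. There is a link $A\to B$ which differs from $\gamma$ on a subset of $A'$ of measure less than $\epsilon$.*

**Proof:** Apart from a small set with small image, $\gamma$ consists of finitely many pieces $g_i:A_i\to g_iA_i$. Replace each $A_i$ by a nearby regular subset of $A\cap g_i^{-1}B$, and delete the overlaps among these sets and among their images. We obtain a link $C\to D$ which agrees with $\gamma$ on most of $A'$, with $D$ close to $\gamma A'$.

Shrinking $C$ slightly, we arrange that $m(C)<\infty$ in the locally finite case, and that $A\setminus C$ and $B\setminus D$ are non-null in the purely infinite case. In both cases $A\setminus C$ and $B\setminus D$ are equivalent. Repeat the construction with an equivalence between them in place of $\gamma$, and so on, at least halving the measure of both remainders each time. The union of these links is the one required. ∎

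For an isomorphism $\psi$ put $J_\psi=d(\nu\circ\psi)/d\mu$, and let $\psi_*f=(f/J_\psi)\circ\psi^{-1}$ be the induced isometry of $L^1$ spaces. Strong convergence of these isometries defines the **weak topology**. It is Polish, and composition and inversion are continuous. A sequence of isomorphisms therefore converges if each term is chosen close enough to the preceding one.

The Maharam extension
$$\tilde\psi(x,t)=(\psi x,\,t/J_\psi(x)),\qquad t>0,$$
preserves the product with Lebesgue measure. It maps $S_f=\{(x,t):t<f(x)\}$ onto $S_{\psi_*f}$. By an **invariant set** we now mean a subset of $X\times\mathbb R_+$ invariant under all the $\tilde g$. In type II, $S_{dm/d\mu}$ is one.

**Definition.** An isomorphism $\psi:X\to Y$ is **compatible** if $\tilde\psi$ carries the invariant sets of $X$ exactly onto those of $Y$. An isomorphism $\theta:A\to B$ between subsets of $X$ is **neutral** if $\tilde\theta$ maps $E\cap(A\times\mathbb R_+)$ onto $E\cap(B\times\mathbb R_+)$ for each invariant $E$.

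Orbit equivalences are compatible and partial transformations are neutral. A neutral map preserves $m$ in type II, so its domain and range are always equivalent.

Suppose $\psi_n\to\psi$ weakly and all $\tilde\psi_n$ act in the same way on invariant sets. Then $\tilde\psi$ acts in that way too. This is because $\tilde\psi_nS_f\to\tilde\psi S_f$ in measure for integrable $f$, and the sets $S_f$ form a generating $\pi$-system.

**Lemma 3.** *Let $\varphi_0$ be a measurable orbit equivalence between systems which are both locally finite or both purely infinite. Then some regular isomorphism is a weak limit of maps $\sigma\varphi_0$ with $\sigma\in[H]$. In particular it is compatible.*

**Proof:** In type II let the invariant measure $m$ on $Y$ be the image of that on $X$. In the locally finite II$_\infty$ case, partition $X$ and $Y$ into regular sets of $m$-measure one, and compose $\varphi_0$ with an element of $[H]$ so that it matches these partitions. In the other cases begin with the trivial partitions.

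Suppose an orbit equivalence $\psi$ maps a regular set $A$ onto a regular set $B$, with $m(A)<\infty$ in the locally finite case. Let $A_1\subset A$ be regular, with $A_1$ and $A\setminus A_1$ non-null, and put $C=\psi A_1$. We claim that some $\sigma\in[H]$, with arbitrarily small support contained in $B$, makes $\sigma C$ regular.

In the locally finite case choose a regular $C'\subset B$ close to $C$ with $m(C')=m(C)$, and exchange $C\setminus C'$ with $C'\setminus C$.

In the purely infinite case choose any regular $C'\subset B$ close to $C$. Take a set $N\subset B$ of small $\nu$-measure which contains $C\triangle C'$ and meets each of $C$, $C'$, $B\setminus C$, $B\setminus C'$ in a non-null set, of infinite $m$-measure in type II$_\infty$. Let $\sigma$ map $N\cap C$ onto $N\cap C'$ and $N\setminus C$ onto $N\setminus C'$. This proves the claim.

Maps with small support are weakly close to the identity. Apply the claim in each atom, alternately in $X$ and in $Y$, so as to incorporate every member of countable regular bases of both spaces. We get a convergent sequence of orbit equivalences matching finer and finer regular partitions. The limit matches all of these partitions, so it is regular. ∎

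Assume for the rest of this section that the systems are amenable. The first half of the next proof is an analogue, for equivalence relations, of the description of closed unitary orbits of states in [HS].

**Lemma 4.** *A neutral isomorphism $\theta:A\to B$ between regular sets is a weak limit of links $A\to B$.*

**Proof:** Let $0\le f\in L^1(A)$ and $f'=\theta_*f$. We first show that
$$\inf_{\gamma\in[G]}\|\gamma_*f-f'\|_1=0.\tag{1}$$

Write the orbit relation as an increasing union of finite relations $R_n$. For $x$ in a transversal of $R_n$, list the class of $x$ as $\gamma_1x,\dots,\gamma_kx$, using partial transformations $\gamma_i$. Put $a_i=f(\gamma_ix)J_{\gamma_i}(x)$ and $b_i=f'(\gamma_ix)J_{\gamma_i}(x)$. Let $\gamma$ permute each class so as to match the $a_i$ with the $b_i$ in decreasing order. Integrating over the transversal,
$$\|\gamma_*f-f'\|_1=\int\!\!\int_0^\infty\big|\#\{i:a_i>t\}-\#\{i:b_i>t\}\big|\,dt\,d\mu(x)=\int u_n\,(1_{S_f}-1_{S_{f'}}).$$
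Here $u_n$ is the sign of the difference, extended to a function on $X\times\mathbb R_+$ invariant under the Maharam extension of $R_n$.

A weak$^*$ cluster point $u$ of the $u_n$ is $G$-invariant. Hence $\int_{S_f}u=\int_{S_{f'}}u$ by neutrality, which proves (1).

Now take a finite measurable partition $(A_i)$ of $A$, and $\sigma_i\in[G]$ with $\|\sigma_{i*}1_{A_i}-\theta_*1_{A_i}\|_1<\epsilon$. The set $A_i\cap\sigma_i^{-1}\theta A_i$ contains all but $\epsilon$ of $A_i$. The restrictions of the $\sigma_i$ to these sets form one partial transformation into $B$. Lemma 2 gives a link $\eta:A\to B$ with $\|\eta_*1_{A_i}-\theta_*1_{A_i}\|_1<5\epsilon$ for every $i$. ∎

**Definition.** An **array** is a countable partition of $X$ into non-null regular sets, its **levels**, grouped into finite **columns**. For any two levels of a column there is given a link $\gamma_{L'L}:L\to L'$, and $\gamma_{L''L'}\gamma_{L'L}=\gamma_{L''L}$. These links are the **maps** of the array. An array $\mathcal T'$ **extends** $\mathcal T$ if each map of $\mathcal T$, including the identity on each level, is a union of maps of $\mathcal T'$.

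**Lemma 5.** *Given an array $\mathcal T$, a regular set $C$, $g\in G$ and $\epsilon>0$, there is an extension $\mathcal T'$ in which $C$ is a union of levels, and in which the levels on which $g$ is a map of $\mathcal T'$ cover more than $1-\epsilon$ of $X$.*

**Proof:** Choose one level in each column, let $B$ be their union, and let $r:X\to B$ be the projection along the maps of $\mathcal T$. By amenability there is a finite Borel subrelation $E$ on $B$ with $(rx,rgx)\in E$ off a set of measure less than $\epsilon$.

Most of $B$ is covered by finitely many measurable columns $D,g_1D,\dots,g_kD$ whose fibers are $E$-classes. Replace the bases $D$ by nearby regular sets. Delete from them the points which have an image outside $B$ or in the overlap of two levels. Make the rest of $B$ a column of height one. The resulting relation $E'$ has the same classes as $E$ off a set as small as we like. So we still have $(rx,rgx)\in E'$ off a set of measure less than $\epsilon$.

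Partition the union of the bases of $E'$ into countably many regular sets, on each of which the finite set $r^{-1}E'(x)$ is listed by fixed links $\rho_1x,\dots,\rho_lx$. Refine this partition according to the levels of $\mathcal T$ containing the points $\rho_ix$, according to which of these points lie in $C$, and according to which equations $g\rho_ix=\rho_jx$ hold. The refinement is regular by $(*)$. Use its atoms as the bases of the columns of $\mathcal T'$. ∎

Say that $\psi$ **copies** $\mathcal T$ if it conjugates every map of $\mathcal T$ to a link. Then $\psi\mathcal T$ is an array in $Y$.

**Lemma 6.** *Suppose a compatible regular isomorphism $\psi$ copies $\mathcal T$, and $\mathcal T'$ extends $\mathcal T$. There is a neutral regular automorphism $\beta$ of $Y$, arbitrarily close to the identity, such that $\beta\psi$ copies $\mathcal T'$ and conjugates the maps of $\mathcal T$ exactly as $\psi$ does.*

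**Proof:** Divide a column of $\mathcal T'$ into blocks, putting two levels in the same block if the map between them is a restriction of a map of $\mathcal T$. Choose one level from each block, say $B_0,\dots,B_k$, and put $\theta_i=\psi\gamma_{B_iB_0}\psi^{-1}$. These maps are regular and neutral. By Lemma 4 there are links $\eta_i:\psi B_0\to\psi B_i$ close to them, with $\eta_0$ the identity.

If $L$ is in the block of $B_i$, then $\rho=\psi\gamma_{LB_i}\psi^{-1}$ is a link. Define
$$\beta=\rho\,\eta_i\theta_i^{-1}\rho^{-1}\quad\text{on }\psi L.\tag{2}$$
Then $\beta\psi$ conjugates $\gamma_{LB_i}$ to $\rho$ and $\gamma_{B_iB_0}$ to $\eta_i$. Do this in every column. The map $\beta$ is regular and neutral, and it tends to the identity as each $\eta_i$ tends to $\theta_i$. ∎

We can now prove Theorem 1. Lemma 3 provides a compatible regular isomorphism $\psi_0$, which copies the trivial array. Apply Lemmas 5 and 6 alternately in $X$ and in $Y$. We obtain compatible regular isomorphisms $\psi_n$, converging weakly to some $\varphi$, and arrays $\mathcal T_n$ such that:

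(i) $\psi_n$ copies $\mathcal T_n$, and every $\psi_k$ with $k\ge n$ conjugates the maps of $\mathcal T_n$ in the same way;

(ii) every member of a countable regular base of $X$ is a union of levels of some $\mathcal T_n$;

(iii) for each $g\in G$, the levels on which $g$ is a map of some $\mathcal T_n$ cover almost all of $X$;

(iv) the analogues of (ii) and (iii) hold for the arrays $\psi_n\mathcal T_n$.

By (i), $\varphi$ conjugates the maps of $\mathcal T_n$ as $\psi_n$ does. By (ii)–(iv), $\varphi$ is regular and all $\varphi g\varphi^{-1}$ and $\varphi^{-1}h\varphi$ are links, so Lemma 1 applies. Finally, $\tilde\varphi$ and $\tilde\varphi_0$ act in the same way on invariant sets, so in type II they transform $m$ in the same way. ∎

## Section 3. Proof of Theorem 2

We shall use the following standard fact [Ke, §13]. Given a Borel action of a countable group and countably many Borel sets, there is a Polish topology, with the same Borel sets, in which those sets are clopen and the group acts by homeomorphisms.

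Let $G$ be non-amenable. Gaboriau and Lyons [GL] proved that the orbits of the Bernoulli shift $(Z,\zeta)=([0,1],\mathrm{Leb})^G$ a.e. contain the orbits of a free measure-preserving action of the free group of rank two. Pass to a free subgroup with basis $a,b,c,d$, and let $\Gamma=\langle a,b,c\rangle$. After discarding a null set, all these actions are everywhere free. Each $G$-orbit contains infinitely many $\Gamma$-orbits.

For $\alpha\in\mathbb T^2$ let $\beta_\alpha$ be the action of $\Gamma$ on $\mathbb T^2$ given by
$$a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad cu=u+\alpha .$$
Fix a countable dense set $D\subset\mathbb T^2$. Let $V$ be the product of $[0,1]$, with the trivial action, and infinitely many copies of each $\beta_\alpha$, $\alpha\in D$. Give $V$ the product measure. Let $\Gamma$ act on $W=\mathbb T^2\times\mathbb T^2\times V$ by
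$$f(\alpha,u,v)=(\alpha,\beta_\alpha(f)u,fv).$$
For a strictly positive probability vector $p$ on $D$, let $\omega_p$ be the product of $p$, Haar measure and the measure on $V$. Each $(W,\omega_p)$ is measurably conjugate to $V$, since $V$ absorbs every $\beta_\alpha$ with $\alpha\in D$ and every trivial action.

We now co-induce, as in [E]. Let $Y$ be the set of pairs $(z,w)$, where $z\in Z$ and $w:Gz\to W$ is $\Gamma$-equivariant. Both $G$ and $\Gamma$ act on $Y$ by moving $z$ and keeping $w$. Choose Borel functions $k_n:Z\to G$, with $k_0=1$, such that the points $k_n(z)z$ represent each $\Gamma$-orbit in $Gz$ exactly once. The coordinates $w_n=w(k_n(z)z)$ identify $Y$ with $Z\times W^{\mathbb N}$.

An element of $G$ permutes the $w_n$ and applies elements of $\Gamma$ to them, in a way described by countably many countable-valued Borel functions of $z$. Topologize $Z$ so that $G$ acts by homeomorphisms and so that these functions, and those expressing $\Gamma$ in terms of $G$, are continuous. Then $G$ and $\Gamma$ act freely by homeomorphisms of $Y$ and preserve $\nu_p=\zeta\times\omega_p^{\mathbb N}$. The $G$-actions $(Y,\nu_p)$ are all measurably conjugate.

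They are also ergodic. Let $\xi$ be a bounded invariant function. For a $\Gamma$-orbit $O\subset Gz$, let $I(O)$ be the $L^2$ distance of $\xi(z,\cdot)$ from the functions which do not depend on $w|_O$. This number depends only on $O$, and it tends to $0$ as $O$ runs through $Gz$. So the union of the orbits on which $I$ attains a positive maximum meets each $G$-orbit in finitely many $\Gamma$-orbits. The points $d^nz$ lie in distinct $\Gamma$-orbits, so by Poincaré recurrence this union is null. Hence $I=0$ a.e. Thus $\xi$ depends only on $z$, and is constant.

Let $\alpha(y)$ and $u(y)$ be the first two coordinates of $w_0$. The sets $Y_\alpha=\{y:\alpha(y)=\alpha\}$ are $\Gamma$-invariant, and on $Y_\alpha$ we have $u(fy)=\beta_\alpha(f)u(y)$. For any $\alpha\in\mathbb T^2$, let $\nu_{p,\alpha}$ be the measure obtained from $\nu_p$ by replacing the distribution $p$ of $\alpha(y)$ with the point mass at $\alpha$. It depends weakly continuously on $\alpha$. For $\alpha\in D$ it is the normalized restriction of $\nu_p$ to $Y_\alpha$.

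Fix one of these systems as a target and call it $(X,\mu)$. Put $\Sigma=\{a,b,c\}^{\pm1}$ and $\epsilon=1/200$.

**Definition.** A **scheme** is a finite list of sets $U_i$ from a fixed countable base of $X$, together with elements $g_{i,s}\in G$ for $s\in\Sigma$ and points $u_i\in D$. For $x\in\bigcup U_i$ put $\hat sx=g_{i,s}x$ and $\hat u(x)=u_i$, where $i$ is least with $x\in U_i$.

Given an orbit equivalence $\varphi:(Y,\nu_p)\to(X,\mu)$, call $y$ **good** if $\varphi y\in\bigcup U_i$ and, in the supremum metric,
$$\varphi(sy)=\hat s\varphi(y)\ \ (s\in\Sigma),\qquad \|u(y)-\hat u(\varphi y)\|<1/100 .$$
The scheme **captures** $(p,\varphi,\alpha)$ if the good points have $\nu_{p,\alpha}$-measure greater than $1-\epsilon$.

There are only countably many schemes.

**Lemma 7.** *If $\varphi:Y'\to X'$ is an almost continuous orbit equivalence from $(Y,\nu_p)$ to $(X,\mu)$, there are a scheme and a non-empty open set $O\subset\mathbb T^2$ such that the scheme captures $(p,\varphi,\alpha)$ for all $\alpha\in O\cap D$.*

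**Proof:** The $\nu_{p,\alpha}$-measure of an open set is lower semicontinuous in $\alpha$. Hence $\Theta=\{\alpha:\nu_{p,\alpha}(Y')=1\}$ is a $G_\delta$, and it contains $D$.

For $\mathbf g\in G^\Sigma$ let
$$K_{\mathbf g}=\{y\in Y':\varphi(sy)=g_s\varphi(y)\text{ for all }s\in\Sigma\}.$$
These sets are closed in $Y'$ and partition it. For each finite union $K$ of them, the set $\{\alpha\in\Theta:\nu_{p,\alpha}(K)\ge1-\epsilon/2\}$ is closed in $\Theta$. These countably many sets cover $\Theta$. By Baire's theorem one of them has an interior point $\alpha_0$ in $\Theta$. Fix the corresponding $K$.

Each point of $X'$ has a basic neighborhood which meets at most one of the finitely many sets $\varphi K_{\mathbf g}$ making up $\varphi K$, and on which $u\circ\varphi^{-1}$ stays within $1/100$ of a point of $D$. Finitely many of these neighborhoods have a union $U$ with $\nu_{p,\alpha_0}(\varphi^{-1}U)>1-\epsilon/2$. This inequality persists for $\alpha\in\Theta$ near $\alpha_0$. The neighborhoods, with their associated $\mathbf g$ and points of $D$, form a scheme for which every point of $K\cap\varphi^{-1}U$ is good. ∎

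The next lemma says that a single scheme can accommodate only a bounded total mass of different translations $\alpha$.

**Lemma 8.** *If one scheme captures $(p_j,\varphi_j,\alpha_j)$ for $j=1,\dots,n$, where the $\alpha_j\in D$ are distinct, then $\sum_jp_j(\alpha_j)\le2$.*

**Proof:** Each $\varphi_j$ preserves measure. Let $A_j$ be the image under $\varphi_j$ of its good points in $Y_{\alpha_j}$. Let $A_j^s$ be the image of those $y\in Y_{\alpha_j}$ for which both $y$ and $sy$ are good. Then
$$\mu(A_j^s)\ge(1-2\epsilon)\mu(A_j),\qquad \hat sA_j^s\subset A_j.$$
On $\bigcup_jA_j^s$ the map $\hat s$ is inverted by $\widehat{s^{-1}}$, so it is injective and measure-preserving there.

Put $N=\sum1_{A_j}$, $N_s=\sum1_{A_j^s}$ and $M=\int N\,d\mu$. On $X\times\{1,\dots,n\}^2$ define measures $\Lambda$ and $\Lambda_s$ with densities
$$\frac{1_{A_i\cap A_j}(x)}{N(x)}\qquad\text{and}\qquad\frac{1_{A_i^s\cap A_j^s}(x)}{\max(N(x),N(\hat sx))}.$$
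Then $\Lambda$ has mass $M$, and both $\Lambda_s\le\Lambda$ and $\hat s_*\Lambda_s\le\Lambda$. Where $N_s>0$ we have $N_s\le\min(N,N\circ\hat s)$, and so
$$\frac{N_s^2}{\max(N,N\circ\hat s)}\ge2N_s-\max(N,N\circ\hat s)\ge3N_s-N-N\circ\hat s .$$
Thus $\Lambda_s$ has mass at least $(1-6\epsilon)M$.

Let $v(x,i,j)=u(\varphi_i^{-1}x)-u(\varphi_j^{-1}x)$. This is $\Lambda$-a.e. within $1/50$ of $0$, so we regard it as a vector in $\mathbb R^2$. For $s\in\{a,b\}^{\pm1}$ the identity $v(\hat sx,i,j)=s\,v(x,i,j)$ holds $\Lambda_s$-a.e. modulo $\mathbb Z^2$. Both sides are small, so it holds in $\mathbb R^2$. The distribution $\kappa$ of $v$ under $\Lambda$ therefore satisfies
$$|\kappa(sB)-\kappa(B)|\le6\epsilon M\quad\text{for all Borel }B\subset\mathbb R^2 .$$

We use the familiar argument for relative property (T), as in [Sh]. Let $P=\{-1\le v_1/v_2<1\}$ and let $Q$ be its complement in $\mathbb R^2\setminus\{0\}$. The sets $aP$ and $a^{-1}P$ are disjoint subsets of $Q$, and $bQ$ and $b^{-1}Q$ are disjoint subsets of $P$. So $2\kappa(P)\le\kappa(Q)+12\epsilon M$ and $2\kappa(Q)\le\kappa(P)+12\epsilon M$. Adding gives
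$$\Lambda\{v\ne0\}\le24\epsilon M.$$

Next, $v(\hat cx,i,j)=v(x,i,j)+\alpha_i-\alpha_j$ modulo $\mathbb Z^2$, $\Lambda_c$-a.e. If $i\ne j$, one of these two values of $v$ is non-zero. Hence $\Lambda_c\{i\ne j\}\le48\epsilon M$ and $\Lambda\{i\ne j\}\le54\epsilon M$. On the other hand $\Lambda\{i=j\}\le1$. Therefore $M\le(1-54\epsilon)^{-1}$, and $\sum p_j(\alpha_j)\le M/(1-\epsilon)<2$. ∎

For a given target and scheme, let $C(\alpha)$ be the supremum of $p(\alpha)$ over all captured triples $(p,\varphi,\alpha)$, or $0$ if there are none. By Lemma 8, $\sum_{\alpha\in D}C(\alpha)\le2$.

Now suppose countably many targets are given. List as $(C_k,O_k)$, $k\ge1$, all pairs consisting of one of their functions $C$ and a non-empty basic open subset of $\mathbb T^2$. Choose distinct $\alpha_k\in O_k\cap D$ with $C_k(\alpha_k)<2^{-k-1}$. Then choose a strictly positive probability vector $p$ with $p(\alpha_k)\ge2^{-k-1}$ for every $k$.

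By Lemma 7, $(Y,\nu_p)$ is not almost continuously orbit equivalent to any of the targets. So the systems $(Y,\nu_p)$ fall into uncountably many classes. ∎

## Section 4. Proof of Theorem 3

Let $(X,\mu,G)$ be non-amenable. There are a finite symmetric set $\Sigma\subset G$ and $\epsilon>0$ with the following property: whenever $\mu(B)>1-\epsilon$, the graph on $B$ with edges $(x,sx)$, $s\in\Sigma$, has infinite components on a non-null set. For otherwise we could take $\Sigma_n\uparrow G$ and sets $B_n$, with $\mu(B_n)>1-2^{-n}$, whose $\Sigma_n$-components are finite. The $\Sigma_n$-components of $\bigcap_{k\ge n}B_k$ would then define finite relations increasing a.e. to the orbit relation.

Fix a measurable function $\ell:X\to\{0,1\}$. A **name** of length $n$ is a sequence $\omega=(s_1,\dots,s_n;e_0,\dots,e_n)$ with $s_i\in\Sigma$ and $e_i\in\{0,1\}$. Let $[\omega]$ be the set of $x$ for which the path $x_0=x$, $x_i=s_ix_{i-1}$ has distinct points and satisfies $\ell(x_i)=e_i$ for all $i$.

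**Lemma 9.** *One can choose $\ell$ so that for each $\delta>0$ there is an $n$ with $\mu[\omega]<\delta$ for all names of length $n$.*

**Proof:** For fixed $\delta$ the condition is open in the complete metric $\mu\{\ell\ne\ell'\}$. By Baire's theorem it suffices to show that it is dense. We use a random labelling, as in [AW].

Given $\ell$ and $0<\eta<1/2$, choose $n$ with $(1-\eta)^{n+1}<\delta/2$. Choose $k$ so that the number of names of length $n$ is less than $2^{k-2}$. Reverse $\ell$ independently, with probability $\eta$, on each atom of a finite partition.

Almost every $k$-tuple of points lies in $k$ distinct orbits. So, as the partition becomes fine, the limit superior of the expectation of $\mu[\omega]^k$ is at most $(1-\eta)^{k(n+1)}$. For a fine partition the expectation of $\sum_\omega\mu[\omega]^k$ is therefore less than $\delta^k/4$. With positive probability all $\mu[\omega]$ are less than $\delta$ and $\ell$ has been changed on a set of measure at most $2\eta$. ∎

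Fix such an $\ell$. Refine the topology so that $\ell$ is continuous and all fixed-point sets are clopen, with $G$ still acting by homeomorphisms. Each $[\omega]$ is then clopen. For a measurable set $B$, let $L(B)$ be the set of names $\omega$ such that, for a non-null set of $x\in[\omega]$, the path stays in $B$.

Suppose countably many systems $(Y,\nu,H)$ are given. In each of them consider finite lists of basic open sets, where each set carries a label in $\{0,1\}$ and an element of $H$ for each $s\in\Sigma$. As in Section 3, such a list defines maps $\hat s$ and a labelling on its union $U$. Its **language** is the set of names realized, for a non-null set of starting points, by $\hat s$-paths with distinct points which stay in $U$. There are countably many languages $\mathcal L$.

Consider also the countably many operations $\Phi$ which assign to a set $A$ a finite union of sets $O\cap g_1A\cap\dots\cap g_rA$, with $O$ basic open in $X$ and $r\ge0$. Each $\Phi$ is continuous in measure. We construct a closed set $A$ with $\mu(A)>1-\epsilon/2$ such that no pair $(\Phi,\mathcal L)$ satisfies
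$$\mu(\Phi(A))>1-\epsilon/2\quad\text{and}\quad L(\Phi(A))\subset\mathcal L\subset L(A).\tag{3}$$

The set $A$ will be the intersection of decreasing clopen sets $A_k$, with $A_0=X$. At stage $k$ we treat the $k$-th pair, and we may require all later changes to be as small in measure as we wish.

If $\mu(\Phi(A_k))\le1-\epsilon$, put $A_{k+1}=A_k$. The first condition in (3) fails provided the later changes are small.

Otherwise $L(\Phi(A_k))$ contains names of every length. By Lemma 9 it contains a name $\omega$ with $\mu[\omega]$ as small as we wish.

- If $\omega\notin\mathcal L$, put $A_{k+1}=A_k$. Small later changes keep $\omega$ in $L(\Phi(A))$, so (3) fails.
- If $\omega\in\mathcal L$, put $A_{k+1}=A_k\setminus[\omega]$. Then $\omega\notin L(A)$, so again (3) fails.

Let $X_A$ be $X$ with the closed sets $gA$ declared open. This is a Polish space [Ke, §13] on which $G$ acts by homeomorphisms, and the sets $\Phi(A)$ form a base.

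Suppose $\varphi$ were an almost continuous orbit equivalence with continuous cocycles from $X_A$ to one of the given systems. Each point of $\varphi(A\cap X')$ has a basic neighborhood whose preimage lies in $A$, and on whose preimage $\ell$ and the cocycles $c_s$, $s\in\Sigma$, are constant. Finitely many of these have a union $U$ with $\mu(\varphi^{-1}U)>1-\epsilon/2$. They form a list whose language is exactly $\mathcal L=L(\varphi^{-1}U)$, and $\mathcal L\subset L(A)$.

The set $\varphi^{-1}U$ is open in $X'$. Up to a null set it therefore contains some $\Phi(A)$ of measure greater than $1-\epsilon/2$. This gives (3), a contradiction. Thus no countable family of systems represents all the topological models of the action. ∎

## Section 5. Continuous derivatives

Call a function **almost continuous** if it agrees a.e. with a function continuous on a conull $G_\delta$. Equivalently, it is a uniform limit of functions which are constant on the atoms of countable regular partitions.

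In this section the systems are amenable and all $J_g$ are almost continuous. The **topological asymptotic range** $r_{\rm top}$ of [DJ] consists of the real $t$ with the following property: for every non-null regular $A$ and every $\epsilon>0$, there are $g$ and a non-null set of $x\in A\cap g^{-1}A$ with $|\log J_g(x)-t|<\epsilon$. It is a closed subgroup of $\mathbb R$ and an invariant of the equivalence considered below [DJ].

**Theorem 4.** *(a) Two such systems admit an almost continuous orbit equivalence with continuous cocycles and continuous derivative if and only if there is a compatible regular isomorphism between them with almost continuous derivative.*

*(b) For two systems of the same type III$_\lambda$, $0<\lambda\le1$, this happens if and only if they have the same $r_{\rm top}$.*

The isomorphism in (a) is not required to respect orbits. Part (b) was proved in [DJ] for single homeomorphisms when $\lambda=1$ or $r_{\rm top}=(\log\lambda)\mathbb Z$, and the general case was asked there. Necessity is clear in both parts. For sufficiency we need a uniform version of Lemma 4.

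**Lemma 10.** *Let $\theta:A\to B$ be a neutral regular isomorphism with almost continuous derivative, and let $\delta>0$. There is a link $\eta:A\to B$ with $|\log J_\eta-\log J_\theta|\le\delta$ a.e.*

**Proof:** We show that $\theta$ can be replaced by a map $\theta'$ of the same kind which is a link on a regular set $C$ with $\mu(C)\ge\mu(A)/3$, and which satisfies $|\log J_{\theta'}-\log J_\theta|\le6\delta$. The lemma follows by repeating this on $A\setminus C$, and so on, with a sequence of $\delta$'s of small sum. The measures of the remainders tend to zero, and by the bound on the derivatives so do those of their images.

Partitioning $A$, we may assume that $|\log J_\theta-c|<\delta$ for a constant $c$. The orbit relation is generated by a conservative aperiodic transformation, whose Maharam extension is conservative [M]. Exhaustion therefore gives a partial transformation $\sigma:A\to A$ which is an involution without fixed points and has $|\log J_\sigma|<\delta$. Write $A=A_1\sqcup\sigma A_1$ with $\mu(A_1)\ge\mu(A)/2$.

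By Lemma 4 choose a link $\eta$ close to $\theta\sigma$. Then $\kappa=\theta^{-1}\eta$ is regular and close to $\sigma$. If $A_2\subset A$ is regular and close to $A_1$, most $x\in A_2$ satisfy $\kappa x\notin A_2$ and $|\log J_\eta(x)-c|<3\delta$. These points form an almost open set. It contains a regular set $C$ with $\mu(C)\ge\mu(A)/3$, and $C\cap\kappa C=\varnothing$.

Put $\theta'=\eta$ on $C$, $\theta'=\theta\eta^{-1}\theta$ on $\kappa C$, and $\theta'=\theta$ elsewhere. Then $|\log J_{\theta'}-c|<5\delta$, as required. ∎

**Proof of Theorem 4(a):** In Lemma 6, construct $\eta_i$ by applying Lemma 10 to $\theta_i$ on each atom of a countable regular partition of $\psi B_0$. Then $\eta_i\theta_i^{-1}$ preserves the corresponding atoms of $\psi B_i$, and its derivative is uniformly near $1$. Choose the partition so fine that the finitely many functions $\log J_\rho$ arising in (2) are nearly constant on these atoms.

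In this way we can make $|\log J_\beta|$ uniformly small, and make $\beta$ preserve each atom of any prescribed countable regular partition of $Y$. For fine partitions such a $\beta$ is weakly close to the identity. If $\log J_{\psi^{-1}}$ is nearly constant on the atoms, then replacing $\psi$ by $\beta\psi$ changes both $\log J_\psi$ and $\log J_{\psi^{-1}}$ by uniformly small amounts.

Run the construction at the end of Section 2, starting from the given isomorphism, with summable errors. The almost continuous functions $\log J_{\psi_n}$ converge uniformly, so $J_\varphi$ is almost continuous. In Lemma 1, shrink $X_1$ so that $J_\varphi$ is continuous on it. ∎

**Proof of Theorem 4(b):** Suppose first that $\lambda<1$. Put $L=-\log\lambda$ and $\mathbb T=\mathbb R/L\mathbb Z$. There is a measurable $p:X\to\mathbb T$ such that the invariant sets are exactly those defined in terms of $\log t+p(x)$ (see [HO]). In particular $p\circ g=p+\log J_g$. Let $q$ be the corresponding function on $Y$. Call $\psi$ **admissible** if $q\circ\psi=p+\log J_\psi$. Admissible maps $X\to Y$ are compatible, and weak limits of them are admissible.

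Let $K$ be the image of $r_{\rm top}$ in $\mathbb T$. The description of the invariant sets shows that $K$ is the intersection, over non-null regular $A$, of the difference sets of the essential ranges of $p|_A$.

Restrict to a conull invariant $G_\delta$ on which the $J_g$ are continuous. Let $Z(x)$ be the intersection of the essential ranges of $p$ on the neighborhoods of $x$. We have $Z(gx)=Z(x)+\log J_g(x)$, so by ergodicity $Z(x)=p(x)+K_0$ a.e., for a closed set $K_0\ni0$. If $x$ is typical and $u\in K_0$, there are typical points $x_n\to x$ with $p(x_n)\to p(x)+u$. It follows that $u+K_0\subset K_0$. So $K_0$ is a closed subgroup, and hence $K_0=K$.

We shall construct admissible maps $\psi_n$ which match increasing finite regular partitions of $X$ and $Y$. The partitions will eventually incorporate every member of countable regular bases, and $\psi_k$ will match the $n$-th partitions in the same way for all $k\ge n$. Moreover $\log J_{\psi_n}$ will converge uniformly to a bounded almost continuous function $f$.

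This suffices. For matched atoms $A$ and $B$, the functions $\psi_{n*}^{-1}1_B=J_{\psi_n}1_A$ converge to $e^f1_A$. So $\psi_n$ converges weakly to an admissible regular isomorphism with derivative $e^f$, and (a) applies.

*Case 1: $K$ is finite.* Then $p$ is almost continuous modulo $K$. After multiplying $\mu$ and $\nu$ by almost continuous densities bounded away from $0$ and $\infty$, we may assume that $p$ and $q$ take values in $K$. The vector $v(A)=(\mu(A\cap\{p=k\}))_{k\in K}$ is then strictly positive for each non-null regular $A$.

Any vector strictly between $0$ and $v(A)$ is realized by a regular subset of $A$, by the exhaustion used in Section 2 for a single measure. For large $n$ we can write $v(X)=v_1+v_2$ and $v(Y)=\lambda^nv_1+\lambda^{-n}v_2$ with $v_1,v_2$ strictly positive. Realize these decompositions by regular partitions. Then refine alternately in $X$ and $Y$, keeping the vectors of matched atoms in the ratio $\lambda^{n}$ or $\lambda^{-n}$. At each stage there is an admissible map which matches the atoms and has these constants as its derivative.

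The same construction with $K$ trivial and $v(X)=v(Y)=1$ gives a measure-preserving regular isomorphism between any two systems. This settles $\lambda=1$, where the invariant sets are trivial.

*Case 2: $K=\mathbb T$.* Now $p$ has full essential range on every non-null regular set. For a non-null measurable set $A$ let
$$\hat A=\{(x,s)\in A\times\mathbb R:\ s\equiv p(x)\},$$
with the measure $e^{-s}d\mu(x)$ on each sheet. Let $F_A(t)$ be the measure of $\{s>t\}$, so that $F_A(t+L)=e^{-L}F_A(t)$. Admissible maps $A\to B$ correspond to measure-preserving isomorphisms $\hat A\to\hat B$ which commute with translation by $L$, and $\log J$ is the displacement in $s$.

Identify $\hat A$ with $(0,\infty)$, preserving measure, so that translation by $L$ becomes multiplication by $e^{-L}$, and so that $\{s>t\}$ becomes $(0,F_A(t))$ for all $t$ in a fine lattice containing $L$. Do the same for $\hat B$. We see that if $F_A(t+\delta)\le F_B(t)\le F_A(t-\delta)$ for all $t$, there is an admissible map $A\to B$ with $|\log J|\le2\delta$. This has two consequences.

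(A) There is an admissible map $X\to Y$ with $\log J$ bounded.

(B) If the essential range of $p|_A$ meets every open arc of length $\delta$, then for every $A'$ close enough to $A$ there is a neutral map $A\to A'$ with $|\log J|\le2\delta$.

For (B), note that $F_A(t)-F_A(t+\delta)$ is bounded away from zero on bounded intervals, and that $F_{A'}\to F_A$ uniformly on them.

We start from (A), and it remains to describe one refinement step. Suppose $\psi:A\to B$ is admissible, $A$ and $B$ are regular, and $|\log J_\psi-c|\le\delta$. Let a regular set $C$ and $\delta'>0$ be given. List as $(C_i,c_i)$ the pairs in which $C_i$ is a non-null one of $A\cap C$, $A\setminus C$, and $c_i$ belongs to a finite $\delta'$-net of $[c-5\delta,c+5\delta]$.

Choose very small disjoint sets $U_i\subset C_i$ and $V_i\subset B$, with admissible maps $U_i\to V_i$ satisfying $|\log J-c_i|\le\delta'$, such that the ranges of $p|_{U_i}$ and $q|_{V_i}$ meet every open arc of length $\delta'$. To do this, divide a period into short intervals $I$. For each $I$, match a small subset of $\hat C_i\cap\{s\in I\}$ with a subset of $\hat B\cap\{s\in I+c_i\}$ of the same measure.

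By (B), applied to $A$ and to $B$, there is an admissible map $A\setminus\bigcup U_i\to B\setminus\bigcup V_i$ with $|\log J-c|\le5\delta$. Partition its domain according to $C$ and the nearest $c_i$, and adjoin the sets $U_i$. We get measurable partitions $(A_i')$ of $A$ and $(B_i')$ of $B$, with $A_i'\subset C_i$, and admissible maps $A_i'\to B_i'$ with $|\log J-c_i|\le\delta'$.

Every $A_i'$ and $B_i'$ satisfies the hypothesis of (B) with $\delta'$. So we may replace these partitions by nearby regular ones, still respecting $C$, at the cost of weakening the bound to $|\log J-c_i|\le5\delta'$.

Carry out this step in every atom, alternately in $X$ and $Y$, with a summable sequence of $\delta$'s. Since $|c_i-c|\le5\delta$ at each step, the regular step functions given by the constants converge uniformly, and $\log J_{\psi_n}$ has the same limit. ∎

## References

[AW] M. Abért and B. Weiss, Bernoulli actions are weakly contained in any free action, Ergodic Theory Dynam. Systems 33 (2013), 323–333.

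[CFW] A. Connes, J. Feldman and B. Weiss, An amenable equivalence relation is generated by a single transformation, Ergodic Theory Dynam. Systems 1 (1981), 431–450.

[DJ] A. I. Danilenko and A. del Junco, Almost continuous orbit equivalence for non-singular homeomorphisms, Israel J. Math. 183 (2011); arXiv:0811.3917.

[D] H. Dye, On groups of measure preserving transformations I, Amer. J. Math. 81 (1959), 119–159.

[E] I. Epstein, Orbit inequivalent actions of non-amenable groups, arXiv:0707.4215.

[GL] D. Gaboriau and R. Lyons, A measurable-group-theoretic solution to von Neumann's problem, Invent. Math. 177 (2009), 533–540.

[GP] D. Gaboriau and S. Popa, An uncountable family of nonorbit equivalent actions of $\mathbb F_n$, J. Amer. Math. Soc. 18 (2005), 547–559.

[HS] U. Haagerup and E. Størmer, Equivalence of normal states on von Neumann algebras and the flow of weights, Adv. Math. 83 (1990), 180–262.

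[HK] T. Hamachi and M. Keane, Finitary orbit equivalence of odometers, Bull. London Math. Soc. 38 (2006), 450–458.

[HO] T. Hamachi and M. Osikawa, Ergodic groups of automorphisms and Krieger's theorems, Seminar on Mathematical Sciences 3, Keio University, 1981.

[I] A. Ioana, Orbit inequivalent actions for groups containing a copy of $\mathbb F_2$, Invent. Math. 185 (2011), 55–73.

[JRW] A. del Junco, D. J. Rudolph and B. Weiss, Measured topological orbit and Kakutani equivalence, Discrete Contin. Dyn. Syst. Ser. S 2 (2009), 221–238.

[JS] A. del Junco and A. Şahin, Dye's theorem in the almost continuous category, Israel J. Math. 173 (2009), 235–251; arXiv:0705.2220.

[Ke] A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

[Kr] W. Krieger, On ergodic flows and the isomorphism of factors, Math. Ann. 223 (1976), 19–70.

[M] D. Maharam, Incompressible transformations, Fund. Math. 56 (1964), 35–50.

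[Sh] Y. Shalom, Bounded generation and Kazhdan's property (T), Publ. Math. IHÉS 90 (1999), 145–168.
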